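\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathscr H}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\uPF}{\underline{PF}}
\newcommand{\uMF}{\underline{MF}}
\newcommand{\uGP}{\underline{GP}}
\newcommand{\uTR}{\underline{TR}}
\newcommand{\uMCM}{\underline{MCM}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
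\numberwithin{equation}{section}

\begin{document}

\title[Kn\"orrer periodicity over arbitrary rings]{Kn\"orrer periodicity over arbitrary rings\\ and its obstruction in $K_{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an element of a ring $A$ that is normalized by an automorphism fixing it. We prove Kn\"orrer periodicity for factorizations of $f$ by projective modules, with no hypothesis on the ring, the characteristic or the automorphism. The hypersurface $uv=f$ may be replaced by any generalized Weyl algebra with parameter $f$. For finite matrix factorizations we construct a complete obstruction in a quotient of $K_{-1}(A)$, and we show that periodicity holds for all $f$ if and only if $K_{-1}(A)=0$. This answers a question of Chen and Wu in the negative. Over a noetherian AS-regular algebra, periodicity holds for every homogeneous regular normal element, over every field.
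\end{abstract}

\maketitle

\section{Introduction}

Throughout, rings are unital, modules are left modules, and $\kk$ is an arbitrary field. Kn\"orrer's Periodicity Theorem \cite{Kn} identifies the stable category of matrix factorizations of a power series $f$ with that of $f+uv$, where $u$ and $v$ are new variables. It was extended to characteristic $2$ by Solberg \cite{So} and to smooth varieties by Orlov \cite{Or04}. When $f$ is a normal element of a noncommutative ring, its factorizations must be twisted by the normalizing automorphism $\sigma$ \cite{CCKM}, and the new variables must be adjoined by Ore extensions. In this setting Conner, Kirkman, Moore and Walton proved the following.

\begin{thm}[{\cite[Theorem 1.7]{CKMW}}]\label{thm:CKMW}
Let $A$ be a noetherian Artin-Schelter (AS-) regular algebra over an algebraically closed field of characteristic zero, and let $f$ be a regular normal element of positive even degree. Suppose that $\sigma=\tau^2$ for a graded automorphism $\tau$ that fixes $f$. Then the isomorphism classes of indecomposable non-free graded maximal Cohen-Macaulay (MCM) modules over $A/(f)$ are in bijection with those over $A[u;\tau][v;\tau]/(f+uv)$.
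\end{thm}

Mori and Ueyama \cite{MU} strengthened the bijection to an equivalence of stable categories. They also set up the functor for two commuting automorphisms that fix $f$ and have product $\sigma$, but their equivalence requires the two to coincide. For noncommutative quadrics, see also \cite{HY,HMY,LSW}. The most general result we know is due to Chen and Wu \cite[Theorem I]{CW}. They allow an arbitrary ring in which $2$ is invertible, keep the square root $\tau$, and obtain an equivalence for factorizations by possibly infinitely generated projective modules. For finite matrix factorizations they obtain an equivalence up to direct summands, and they leave open whether it is an equivalence.

We remove both remaining hypotheses, enlarge the class of hypersurfaces, and determine exactly for which rings the finite statement is true.

\medskip
\noindent\textbf{Standing notation for the Introduction.} Let $A$ be a ring, $\sigma$ an automorphism, and $f\in A$ an element with $\sigma(f)=f$ and $fa=\sigma(a)f$ for all $a\in A$. Choose \emph{any} automorphism $\alpha$ of $A$, and put $\beta=\alpha^{-1}\sigma$ and $g=\alpha^{-1}(f)$. The \emph{generalized Weyl algebra} $C$ \cite{Bav93,Bav20} is generated over $A$ by $u$ and $v$, subject to
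\begin{equation}\label{eq:C}
ua=\alpha(a)u,\qquad va=\beta(a)v,\qquad uv=f,\qquad vu=g.
\end{equation}
If $\alpha$ commutes with $\sigma$, then $C$ is the hypersurface defined by $W=f-uv$ in an iterated Ore extension $R$ of $A$ (Hypothesis~\ref{hyp:R}). The choice $\alpha=\sigma$, $R=A[u;\sigma][v]$ is always available. The choice $\alpha=\tau$ gives the rings above, after replacing $v$ by $-v$. We write $\uPF(A,f)$ and $\uMF(A,f)$ for the stable categories of factorizations of $f$ by projective modules and by finitely generated projective modules.

\begin{thm}[Theorems~\ref{thm:ind} and~\ref{thm:KP}]\label{thm:A}
The category $\uPF(A,f)$ is triangle equivalent to the stable category of Gorenstein projective $C$-modules of finite projective dimension over $A$. Whenever $R$ is defined, Kn\"orrer's functor $\HH\colon\uPF(A,f)\to\uPF(R,W)$ is a triangle equivalence.
\end{thm}

For finite factorizations there is an obstruction, which involves Bass's negative $K$-group $K_{-1}(A)$.

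\begin{thm}[Theorems~\ref{thm:obs} and~\ref{thm:sharp}]\label{thm:B}
The functor $\HH\colon\uMF(A,f)\to\uMF(R,W)$ is fully faithful. Each object of the target has a class in a quotient of $K_{-1}(A)$, which vanishes if and only if the object is in the essential image. Moreover, the following are equivalent for a ring $A$.
\begin{enumerate}
\item[\textnormal{(a)}] $K_{-1}(A)=0$.
\item[\textnormal{(b)}] $\HH\colon\uMF(A,f)\to\uMF(R,W)$ is an equivalence for all $f$, $\sigma$, $\alpha$ and $R$.
\item[\textnormal{(c)}] There is some equivalence $\uMF(A,0)\simeq\uMF(A[u,v],-uv)$.
\end{enumerate}
\end{thm}

Thus the question of Chen and Wu has a negative answer, already over the nodal cubic curve. Example~\ref{ex:regular} shows that $\HH$ also fails to be dense for a nonzero element of a commutative affine domain. In the setting of Theorem~\ref{thm:CKMW} there is no obstruction.

\begin{thm}[Theorem~\ref{thm:regular}]\label{thm:C}
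Let $A$ be left noetherian of finite left global dimension, and let $f$ be regular and normal. For every $\alpha$ there is a triangle equivalence $\uMCM(A/(f))\simeq\uMCM(C)$. The same holds for graded modules if $A$ is a left noetherian AS-regular $\kk$-algebra, $f$ is homogeneous and $\alpha$ is graded.
\end{thm}

The proofs in \cite{CKMW,CW} pass twice through the double branched cover, which is why they need $\tau$ and $\frac12$. We use instead the fact that a $C$-module $M$ is itself a factorization of $f$, with maps $u,v\colon M\to M$. This functor has an explicit left adjoint. The counit fits into a short exact sequence modelled on Waldhausen's Mayer-Vietoris presentations \cite{Wa}. The obstruction comes from splitting $M$, up to finitely generated modules, into a part where $u$ is invertible and a part where $v$ is. Here we use Drinfeld's description of $K_{-1}$ \cite{Dr}, which rests on ideas of Karoubi. That $K_{-1}$ governs idempotent completeness of singularity categories is known from \cite{Or11}.

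Sections~\ref{sec:back} and~\ref{sec:tmf} collect background and the facts we need on factorizations. Theorem~\ref{thm:A} is proved in Sections~\ref{sec:gwa} and~\ref{sec:KP}, and Theorem~\ref{thm:B} in Section~\ref{sec:obs}. Section~\ref{sec:ex} contains Theorem~\ref{thm:C} and examples.

\section{Background material}\label{sec:back}

We begin with Gorenstein projective modules over a ring $S$. An acyclic complex of projective modules is \emph{totally acyclic} if it stays acyclic under $\Hom_S(-,Q)$ for every projective $Q$. Its cocycles are the \emph{Gorenstein projective} modules. They are \emph{totally reflexive} if the complex can be chosen with finitely generated terms. Each of these two classes is a Frobenius category whose projective objects are the projective modules in it; see \cite{Ho04} and \cite[\S3.2]{CW}. We underline a Frobenius category to denote its stable category. An exact functor between Frobenius categories that preserves projectives induces a triangle functor \cite[I.2.8]{Ha}.

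If $S$ is left noetherian, $MCM(S)$ denotes the category of finitely generated modules $M$ with $\Ext^i_S(M,S)=0$ for all $i>0$, and $\Dsg(S)$ is the singularity category.

\begin{prop}[\cite{AB,Bu,BJO}, {\cite[Lemma 3.4]{Ch11}}]\label{prop:Buch}
Over a left noetherian ring $S$, finitely generated Gorenstein projective modules are totally reflexive. If every finitely generated module has a totally reflexive $n$th syzygy for some $n$, then the MCM modules are the totally reflexive ones, and $\uMCM(S)\simeq\Dsg(S)$. \qed
\end{prop}

Next we recall $K_{-1}$. An additive map $h$ of $A$-modules is \emph{$\gamma$-semilinear}, for an automorphism $\gamma$, if $h(ax)=\gamma(a)h(x)$.

\begin{defn}[$\equiv$, $\K$, $K_{-1}(A)$]
A semilinear map is \emph{small} if its image lies in a finitely generated submodule. We write $h\equiv h'$ if $h-h'$ is small; this relation is compatible with composition. Let $\K$ be the idempotent completion of the category of countably generated projective $A$-modules and linear maps modulo $\equiv$. Its objects are pairs $(P,e)$ with $e^2\equiv e$. Put $K_{-1}(A)=K_0(\K)$.
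\end{defn}

This group agrees with the one defined by Bass; see \cite[\S3.3.1]{Dr}. It vanishes when $A$ is left noetherian of finite left global dimension \cite[Chapter XII]{Ba}, and when $A$ is commutative henselian local \cite[\S3.4]{Dr}.

We write $P$ for $(P,1)$. This object is zero exactly when $P$ is finitely generated. Its class is always zero, since $P\oplus P^{(\mathbb N)}\cong P^{(\mathbb N)}$. Hence $[P,1-e]=-[P,e]$, and every element of $K_{-1}(A)$ has the form $[F,e]$ with $F$ free. Every object of $\K$ is a summand of a projective module, so
\begin{equation}\label{eq:zero}
[P,e]=0\iff (P,e)\oplus Z\cong Z\ \text{ in $\K$, for some projective module } Z.
\end{equation}
We also use that if $xy$ and $yx$ are both idempotent in $\K$, then their images are isomorphic.

\section{Twisted factorizations}\label{sec:tmf}

This section fixes a symmetric form of the definitions in \cite{CCKM,Ch24,CW} and recalls Eisenbud's correspondence.

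\begin{notn}[$A$, $f$, $\sigma$, $\alpha$, $\beta$, $g$, $C$, $C_n$]\label{not:main}
We keep the standing notation of the Introduction. Thus
\[
fa=\alpha\beta(a)f,\qquad ga=\beta\alpha(a)g,\qquad \alpha(g)=f,\qquad \beta(f)=g,
\]
and the data are symmetric under $(u,\alpha,f)\leftrightarrow(v,\beta,g)$. These four identities resolve the overlaps $uva$, $vua$, $uvu$, $vuv$ in \eqref{eq:C}. So $C$ is free over $A$, on either side, with basis $\dots,v^2,v,1,u,u^2,\dots$. For $n\ge0$ put $C_n=Au^n$ and $C_{-n}=Av^n$. This is a ring grading, which we call the grading by \emph{weight}.
\end{notn}

A regular normal element $f$ determines a unique such $\sigma$, the inverse of the automorphism so named in \cite{CKMW}. In general we do not assume that $f$ is regular.

\begin{defn}[$PF$, $MF$, $\theta_0$, $\theta_1$]
A \emph{factorization} $Y$ of $f$ consists of projective $A$-modules $Y_0,Y_1$, an $\alpha$-semilinear map $\varphi\colon Y_0\to Y_1$ and a $\beta$-semilinear map $\psi\colon Y_1\to Y_0$, such that $\varphi\psi$ and $\psi\varphi$ are multiplication by $f$ and $g$. It is \emph{finite} if $Y_0$ and $Y_1$ are finitely generated. Morphisms are pairs of linear maps commuting with $\varphi$ and $\psi$. The resulting categories are $PF(A,f)$ and, for finite factorizations, $MF(A,f)$.

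For $P$ projective, $\theta_0P$ is the factorization with components $P$ and $Au\otimes_AP$ and maps $\varphi(p)=u\otimes p$, $\psi(u\otimes p)=gp$. Symmetrically, $\theta_1P$ has components $Av\otimes_AP$ and $P$.
\end{defn}

These categories do not depend on $\alpha$. Indeed, giving $Y_0$ the new action $a*y=\alpha^{-1}(a)y$ makes $\varphi$ linear, $\psi$ $\sigma$-semilinear, and both composites multiplication by $f$. This is the usual definition, which is the case $\alpha=\id$.

A factorization has the form $\theta_0P$ exactly when $\varphi$ is bijective, and the form $\theta_1P$ exactly when $\psi$ is. Taking components gives
\[
\Hom(\theta_iP,Y)=\Hom_A(P,Y_i),\qquad \Hom(Y,\theta_iP)=\Hom_A(Y_{1-i},(\theta_iP)_{1-i}).
\]
It follows that $PF(A,f)$ and $MF(A,f)$, with componentwise exact sequences, are Frobenius categories. Their projective objects are the summands of the objects $\theta_0P\oplus\theta_1Q$, and we call these \emph{trivial}. The category $\uMF(A,f)$ is a full subcategory of $\uPF(A,f)$.

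\begin{rmk}[The graded version]\label{rmk:graded}
Suppose that $A$ is $\Z$-graded, $f$ is homogeneous, and $\alpha,\beta$ are graded. Choose integers $\deg u$ and $\deg v$ with sum $\deg f$, and require $\varphi$ and $\psi$ to be homogeneous of these degrees. Everything up to the end of \S\ref{ssec:obs} then holds for graded modules with the same proofs, where $\K$ is formed from graded modules. This grading is unrelated to weight.
\end{rmk}

The next result goes back to \cite{Ei}, and to \cite{CCKM,Ch24} for noncommutative rings. We include the short proof.

\begin{lemma}\label{lem:Eis}
Let $W$ be a regular normal element of a ring $R$, and let $S=R/(W)$. For $X=(X_0,X_1,\Phi,\Psi)$ in $PF(R,W)$, with $\Phi$ linear, put $\Cok X=\operatorname{coker}\Phi$.
\begin{enumerate}
\item[\textnormal{(1)}] An $S$-module $M$ has the form $\Cok X$ if and only if $\pd_RM\le1$. If $M$ is also finitely presented, then $X$ can be chosen finite.
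\item[\textnormal{(2)}] $\Cok X$ is Gorenstein projective over $S$, and totally reflexive if $X$ is finite. The induced functor of stable categories is a fully faithful triangle functor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $W$ is regular, $\Phi$ is injective. Conversely, a resolution $0\to X_0\xrightarrow{\Phi}X_1\to M\to0$ determines a factorization, with $\Psi(x)=\Phi^{-1}(Wx)$. A finitely presented $S$-module is finitely presented over $R$, which gives the last claim.

(2) The functor $\Cok$ is exact by the snake lemma, and it is full because maps lift to resolutions. We have $\Cok\theta_0P=0$ and $\Cok\theta_1P=P/WP$. So $\Cok$ carries a complete resolution of $X$ by trivial factorizations to an acyclic complex of projective $S$-modules. This complex is totally acyclic: a map from one of its cocycles to a free module $\Cok\theta_1P$ lifts to a map into the injective object $\theta_1P$, and therefore extends to the next term.

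Finally, let $h\colon X\to X'$ be such that $\Cok h$ factors through a free module. By fullness we may subtract a map factoring through some $\theta_1P$ and assume $\Cok h=0$. Then $h_1=\Phi'k$ and $h_0=k\Phi$ for some $k\colon X_1\to X_0'$. So $h$ factors through $\theta_0X_0'$.
\end{proof}

\section{Modules over a generalized Weyl algebra}\label{sec:gwa}

In this section we prove the first half of Theorem~\ref{thm:A}.

\begin{notn}[$GP_A(C)$, $TR_A(C)$]
Let $GP_A(C)$ be the category of Gorenstein projective $C$-modules of finite projective dimension over $A$, and let $TR_A(C)$ consist of the totally reflexive modules in it. Both are Frobenius categories, since $C$ is free over $A$.
\end{notn}

\begin{defn}[$\Res$, $\Ind$]
If a $C$-module $M$ is projective over $A$, let $\Res M$ be the factorization $(M,M,u,v)$. For a factorization $Y$, put
\[
\Ind Y=(C_{\le0}\otimes_AY_0)\oplus(C_{\ge0}\otimes_AY_1),
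\]
and let $i_0\colon Y_0\to\Ind Y$ and $i_1\colon Y_1\to\Ind Y$ be the maps $y\mapsto1\otimes y$. Let $A$, $u$ and $v$ act by left multiplication on the first tensor factor, with the two exceptions
\[
u\cdot i_0(y)=i_1(\varphi y),\qquad v\cdot i_1(y)=i_0(\psi y).
\]
\end{defn}

The relations \eqref{eq:C} need checking only where an exception is used, and there they are the axioms for $Y$. So $\Ind Y$ is a $C$-module, and it is projective over $A$. For any $C$-module $M$, composition with $i_0$ and $i_1$ gives a bijection
\begin{equation}\label{eq:adj}
\Hom_C(\Ind Y,M)\cong\{(h_0,h_1): h_j\in\Hom_A(Y_j,M),\ uh_0=h_1\varphi,\ vh_1=h_0\psi\}.
\end{equation}
The inverse sends $(h_0,h_1)$ to the map $c\otimes y\mapsto c\,h_j(y)$. Thus $\Ind$ is left adjoint to $\Res$. Both functors are exact, and \eqref{eq:adj} shows that $\Ind\theta_iP\cong C\otimes_AP$.

\begin{lemma}\label{lem:unit}
\begin{enumerate}
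\item[\textnormal{(1)}] The unit $Y\to\Res\Ind Y$ is a split monomorphism with trivial cokernel.
\item[\textnormal{(2)}] If $M$ is a $C$-module that is projective over $A$, then the counit $\varepsilon$ fits into an exact sequence of $C$-modules
\[
0\to C\otimes_AM\xrightarrow{\ \partial\ }\Ind\Res M\xrightarrow{\ \varepsilon\ }M\to0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Grade $N=\Ind Y$ by weight, with $N_{-n}=C_{-n}\otimes Y_0$ and $N_{n+1}=C_n\otimes Y_1$ for $n\ge0$. Then $\Res N$ is the direct sum over $n\in\Z$ of the factorizations $(N_n,N_{n+1},u,v)$. The unit identifies $Y$ with the summand $n=0$. In the summands with $n>0$ the map $u$ is bijective, and in those with $n<0$ the map $v$ is. Hence their sum is trivial.

(2) Define $\partial(c\otimes m)=c\,(i_0m-i_1m)$. Then $\varepsilon\partial=0$ and $\varepsilon i_0=\id_M$. For $n\ge1$,
\begin{align*}
\partial(u^n\otimes m)&=u^{n-1}\otimes um-u^n\otimes m\ \in C_{\ge0}\otimes M,\\
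\partial(v^n\otimes m)&=v^n\otimes m-v^{n-1}\otimes vm\ \in C_{\le0}\otimes M.
\end{align*}
Filter by the exponent $n$. The map $(\partial,i_0)\colon(C\otimes_AM)\oplus M\to\Ind\Res M$ is bijective on the associated graded groups, so it is bijective. Exactness follows.
\end{proof}

\begin{thm}\label{thm:ind}
Every module in $GP_A(C)$ is projective over $A$, and
\[
\Ind\colon\uPF(A,f)\to\uGP_A(C)
\]
is a triangle equivalence with quasi-inverse $\Res$. It sends $\uMF(A,f)$ into $\uTR_A(C)$.
\end{thm}

\begin{proof}
The functor $\Ind$ sends trivial factorizations to projective modules, and finite trivial ones to finitely generated projective modules. Lemma~\ref{lem:unit}(1) with $Y=\theta_0P$ shows that $\Res Q$ is trivial for every projective $C$-module $Q$.

Let $T^\bullet$ be a complete resolution of $Y$ by trivial factorizations, finite if $Y$ is. Then $\Ind T^\bullet$ is acyclic. So is $\Hom_C(\Ind T^\bullet,Q)=\Hom(T^\bullet,\Res Q)$, because $\Res Q$ is injective. Hence $\Ind Y$ lies in $GP_A(C)$, and in $TR_A(C)$ if $Y$ is finite. The adjunction descends to the stable categories, where the unit is invertible by Lemma~\ref{lem:unit}(1). So $\Ind$ is a fully faithful triangle functor.

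Let $M\in GP_A(C)$. Some syzygy $N=\Omega^nM$ over $C$ is projective over $A$. The sequence of Lemma~\ref{lem:unit}(2) for $N$ splits, since $N$ is Gorenstein projective and $C\otimes_AN$ is projective. Thus $N$ is in the essential image of $\Ind$, and hence so is its shift $M$. In particular $M$ is a summand of $\Ind Y\oplus Q$ for some $Y$ and some projective $Q$, so $M$ is projective over $A$.
\end{proof}

\section{Noncommutative Kn\"orrer periodicity}\label{sec:KP}

We now present $C$ as a hypersurface and complete the proof of Theorem~\ref{thm:A}.

\begin{hypothesis}[$q$, $R$, $W$]\label{hyp:R}
Whenever $R$ is mentioned, we assume that $\alpha\beta=\beta\alpha$. We fix a central unit $q\in A$ with $\alpha(q)=\beta(q)=q$, for example $q=1$; in the graded version $\deg q=0$. Let $R$ be generated over $A$ by $u$ and $v$ subject to
\[
ua=\alpha(a)u,\qquad va=\beta(a)v,\qquad g-vu=q(f-uv),
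\]
and put $W=f-uv$.
\end{hypothesis}

The ring $R$ is an ambiskew polynomial ring in the sense of Jordan \cite{Jo}. It is the Ore extension $A[u;\alpha][v;\beta,\delta]$ with $\beta(u)=qu$, $\delta(A)=0$ and $\delta(u)=g-qf$. Filtering by degree in $u,v$ gives the associated graded ring $A[u;\alpha][v;\beta]$, in which $u$ and $v$ are regular. So $u$, $v$ and $W$ are regular in $R$. Moreover
\[
Wa=\sigma(a)W,\qquad Wu=u(g-vu)=quW,\qquad vW=(g-vu)v=qWv.
\]
Thus $W$ is normal, and $R/(W)=C$. If $\alpha(f)=f$ and $q=1$, then $u$ and $v$ commute, and $R$ is the ring considered in \cite{MU}.

\begin{defn}[$\HH$]
For a factorization $Y$ of $f$, consider the $R$-linear map
\[
\Phi_Y=\begin{pmatrix}u&-\psi\\-\varphi&v\end{pmatrix}\colon\
(Ru\otimes_AY_0)\oplus(Rv\otimes_AY_1)\to(R\otimes_AY_0)\oplus(R\otimes_AY_1).
\]
Explicitly, $ru\otimes y\mapsto(ru\otimes y,\,-r\otimes\varphi y)$ and $rv\otimes y\mapsto(-r\otimes\psi y,\,rv\otimes y)$. Let $\HH(Y)$ be the factorization of $W$ with first map $\Phi_Y$, which exists by the next lemma.
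\end{defn}

This is Kn\"orrer's block matrix, as in \cite[\S5]{CKMW} and \cite[\S3]{MU}, up to signs and twists.

\begin{lemma}\label{lem:H}
The map $\Phi_Y$ is an injection of projective $R$-modules, and its cokernel is naturally isomorphic to $\Ind Y$.
\end{lemma}

\begin{proof}
The modules are projective because $Ru\otimes_AY_0=R\otimes_A(Au\otimes_AY_0)$, and likewise for $v$. On associated graded modules $\Phi_Y$ is right multiplication by $u$ and $v$ on the first tensor factors, so it is injective. In the cokernel, for $y_j\in Y_j$,
\[
vu\otimes y_0=v\otimes\varphi y_0=g\otimes y_0,\qquad uv\otimes y_1=u\otimes\psi y_1=f\otimes y_1.
\]
So the normal element $W=f-uv=q^{-1}(g-vu)$ kills the generators, and the cokernel is a $C$-module. By its presentation it has the universal property \eqref{eq:adj}.
\end{proof}

\begin{thm}\label{thm:KP}
The functor $\HH\colon\uPF(A,f)\to\uPF(R,W)$ is a triangle equivalence, with quasi-inverse $\Res\circ\Cok$. Moreover, $\Cok$ gives a triangle equivalence $\uMF(R,W)\simeq\uTR_A(C)$, under which the restriction of $\HH$ to $\uMF(A,f)$ corresponds to $\Ind$.
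\end{thm}

\begin{proof}
Since $R$ is free over $A$, Lemma~\ref{lem:Eis} shows that $\Cok$ is a fully faithful triangle functor $\uPF(R,W)\to\uGP_A(C)$. The functor $\HH$ is exact, and $\Cok\circ\HH\cong\Ind$ by Lemma~\ref{lem:H}. If $Y$ is trivial, then $\Cok\HH(Y)$ is projective, so $\HH(Y)$ is trivial. Thus $\HH$ induces a triangle functor. As $\Ind$ is an equivalence, so are $\Cok$ and $\HH$.

Every $M\in TR_A(C)$ is finitely presented. It is a summand of $\Ind\Res M$, so $\pd_RM\le1$ by Lemma~\ref{lem:H}. By Lemma~\ref{lem:Eis}(1), it is the cokernel of a finite factorization.
\end{proof}

\section{The obstruction for finite factorizations}\label{sec:obs}

The factorization $\Res M$ is almost never finite. We now decide when it is stably isomorphic to a finite one. In this section all modules are countably generated.

\subsection{Construction of the obstruction}\label{ssec:obs}

\begin{defn}
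A \emph{polarization} of a factorization $Y$ is a pair of linear maps $e_j\colon Y_j\to Y_j$ with $e_j^2\equiv e_j$, $\varphi e_0\equiv e_1\varphi$ and $\psi e_1\equiv e_0\psi$, such that
\[
\varphi\colon(Y_0,e_0)\to(Y_1,e_1)\qquad\text{and}\qquad\psi\colon(Y_1,1-e_1)\to(Y_0,1-e_0)
\]
have semilinear inverses modulo small maps. Its \emph{class} is $[Y_0,e_0]\in K_{-1}(A)$.
\end{defn}

\begin{lemma}\label{lem:finite}
A factorization with a polarization of class zero is isomorphic in $\uPF(A,f)$ to a finite factorization.
\end{lemma}

\begin{proof}
The object $(Y_1,e_1)$ is a twist of $(Y_0,e_0)$ by an automorphism of $A$, so its class is zero. Hence so is that of $(Y_1,1-e_1)$. By \eqref{eq:zero} there are projective modules $Z_0,Z_1$ and isomorphisms in $\K$
\[
Z_0\to(Y_0,e_0)\oplus Z_0,\qquad Z_1\to(Y_1,1-e_1)\oplus Z_1.
\]
Put $T=\theta_0Z_0\oplus\theta_1Z_1$ and $Y'=Y\oplus T$. Represent the two isomorphisms by linear maps $Z_j\to Y_j\oplus Z_j\subseteq Y'_j$. These determine a morphism $h\colon T\to Y'$. In $\K$ we have $T_0=Z_0\oplus(Av\otimes Z_1)$ and
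\[
Y_0'=\big[(Y_0,e_0)\oplus Z_0\big]\oplus\big[(Y_0,1-e_0)\oplus(Av\otimes Z_1)\big].
\]
The map $h_0$ sends $Z_0$ isomorphically to the first bracket. It commutes with $\psi$, so by the definition of a polarization it sends $Av\otimes Z_1$ isomorphically to the second. Thus $h_0$ is invertible in $\K$, and by symmetry so is $h_1$.

In particular $h_0$ and $h_1$ have finitely generated cokernels. After adding a finite trivial factorization to $T$, we may assume that they are surjective, and they remain invertible in $\K$. The components of $\ker h$ are then projective and zero in $\K$, so they are finitely generated. In $\uPF(A,f)$ we obtain $Y\cong Y'\cong(\ker h)[1]$, which is finite.
\end{proof}

Next we polarize $\Res M$ for $M\in TR_A(C)$. Call a semilinear map $x\colon C\to C$ \emph{admissible} if it commutes with every right multiplication modulo small maps. Letting $x$ act diagonally, it then commutes modulo small maps with all homomorphisms of finitely generated free $C$-modules.

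Choose a presentation $F'\xrightarrow{d}F\xrightarrow{p}M\to0$ by such modules. Since $M$ and $F$ are projective over $A$, there are $A$-linear maps $s\colon M\to F$ and $r\colon F\to F'$ with $ps=1$ and $sp+dr=1$. Put $x_M=pxs$. Then
\begin{equation}\label{eq:descent}
x_Mp=px-pxdr\equiv px-pdxr=px.
\end{equation}
Since $p$ splits over $A$, the relation \eqref{eq:descent} determines $x_M$ up to $\equiv$. Hence $x\mapsto x_M$ respects $\equiv$, sums and composition. It is also natural. If $h\colon M\to N$ is $C$-linear and $\tilde h$ lifts it to the free covers $p$ and $p'$, then
\[
x_Nhp=x_Np'\tilde h\equiv p'x\tilde h\equiv p'\tilde hx\equiv hx_Mp,
\]
so $x_Nh\equiv hx_M$. In particular $x_M$ does not depend on the choices, up to $\equiv$.

Left multiplication by $u$ or $v$ is admissible and induces the given action on $M$. Define $u^*\colon C\to C$ by $u^*(uc)=c$ for $c\in C_{\ge0}$ and $u^*(C_{\le0})=0$, and define $v^*$ symmetrically. The commutator of $u^*$ with a right multiplication vanishes on all but finitely many $C_n$, so it is small. Thus $u^*$ is admissible, and so is $v^*$. Let $\pi$ be the projection of $C$ onto $C_{\ge0}$ along $C_{<0}$. Then
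\[
u^*u=\pi\equiv uu^*,\qquad v^*v\equiv1-\pi\equiv vv^*,
\]
and $\pi$ commutes with $u,v,u^*,v^*$ modulo small maps. These relations pass to $M$. So $(\pi_M,\pi_M)$ is a polarization of $\Res M$.

\begin{defn}[$o$, $J$]
For $M\in TR_A(C)$, put $o(M)=[M,\pi_M]\in K_{-1}(A)$. For $X\in MF(R,W)$, put $o(X)=o(\Cok X)$. Let $J$ be the set of classes $o(P)$, where $P$ runs over the finitely generated projective $C$-modules.
\end{defn}

\begin{lemma}\label{lem:o}
The invariant $o$ is additive on exact sequences in $TR_A(C)$, and $o(\Ind Y)=0$ for every finite $Y$. The set $J$ is a subgroup of $K_{-1}(A)$.
\end{lemma}

\begin{proof}
An exact sequence in $TR_A(C)$ splits over $A$, and hence in $\K$. By naturality, the images of the idempotents $\pi_M$ form a direct summand of this split sequence. This gives additivity.

Grade $N=\Ind Y$ by weight as in Lemma~\ref{lem:unit}, and choose $p\colon F\to N$ sending a basis to generators of weights $0$ and $1$. The projection $e$ of $N$ onto $N_{>0}$ satisfies $ep\equiv p\pi$. So $(N,\pi_N)$ is isomorphic to the projective $A$-module $N_{>0}$, whose class is zero. In particular $o$ vanishes on free modules, so $J$ is closed under negatives as well as sums.
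\end{proof}

\begin{thm}\label{thm:obs}
Let $M\in TR_A(C)$.
\begin{enumerate}
\item[\textnormal{(1)}] $M$ is in the essential image of $\Ind\colon\uMF(A,f)\to\uTR_A(C)$ if and only if $o(M)\in J$.
\item[\textnormal{(2)}] $M\oplus\Omega M$ is always in the essential image.
\item[\textnormal{(3)}] This functor is an equivalence if $K_{-1}(A)=0$, or if $\uMF(A,f)$ is idempotent complete.
\end{enumerate}
The same statements hold for the fully faithful functor $\HH\colon\uMF(A,f)\to\uMF(R,W)$.
\end{thm}

\begin{proof}
(1) If $M$ is stably isomorphic to $\Ind Y$ with $Y$ finite, then $M\oplus P\cong\Ind Y\oplus P'$ for finitely generated projective modules $P,P'$. So $o(M)\in J$ by Lemma~\ref{lem:o}. Conversely, if $o(M)\in J$, we may add a projective module to $M$ and assume $o(M)=0$. By Lemma~\ref{lem:finite}, $\Res M$ is stably isomorphic to a finite factorization $Y$. Then $M\cong\Ind Y$ in the stable category by Theorem~\ref{thm:ind}.

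(2) By additivity, $o(M)+o(\Omega M)\in J$.

(3) This follows from (1), (2) and full faithfulness. The last sentence follows from Theorem~\ref{thm:KP}.
\end{proof}

\subsection{Every class occurs}

In this subsection $f=0$, $\alpha=\beta=\id$ and $q=1$. Thus $R=A[u,v]$ and $C=A[u,v]/(uv)$, and $\uPF(A,0)$ is the homotopy category of $2$-periodic complexes of projective modules.

\begin{prop}\label{prop:onto}
In this case $J=0$, and every element of $K_{-1}(A)$ equals $o(M)$ for some $M\in TR_A(C)$.
\end{prop}

\begin{proof}
The ring map $C\to C/vC=A[u]$ gives an isomorphism $(C,\pi)\cong A[u]$ in $\K$ that commutes with right multiplications. Cutting down by an idempotent matrix gives $(P,\pi_P)\cong P/vP$ for every finitely generated projective $C$-module $P$. Hence $J=0$.

Now take a class $[F,e]$ with $F$ free. We represent it by an idempotent matrix over $A[t^{\pm1}]$, as in \cite[Theorem 3.6(iv)]{Dr}, but we need that matrix to have at most a simple pole at $t=0$. Factor the small map $e-e^2$ as $F\xrightarrow{b}L\xrightarrow{a}F$, with $L$ free of finite rank. Put $E=F\oplus L$ and define
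\begin{align*}
T&=\begin{pmatrix}1-e+te&a\end{pmatrix}\colon E[t^{\pm1}]\to F[t^{\pm1}],\\
S&=\begin{pmatrix}1-e+t^{-1}e\\(2-t-t^{-1})b\end{pmatrix}\colon F[t^{\pm1}]\to E[t^{\pm1}].
\end{align*}
We have
\[
(1-e+te)(1-e+t^{-1}e)=1+(t+t^{-1}-2)(e-e^2).
\]
It follows that $TS=1$, and that the idempotent $p=1-ST$ has the form $\sum_{i=-1}^2p_it^i$ with every $p_i$ small. Choose a free summand $E_0\subseteq E$ of finite rank that contains the images of the $p_i$.

Let $M=E_0[t]$, with $u$ acting as $tp$ and $v$ acting as $t(1-p)$. These maps preserve $M$ and satisfy $uv=vu=0$, so $M$ is a $C$-module on which $u+v$ acts as $t$. Write $R=A[t][u]$ with $t=u+v$. Since $M$ is free of finite rank over $A[t]$, the resolution
\[
0\to R\otimes_{A[t]}M\xrightarrow{\ u\otimes1-1\otimes u\ }R\otimes_{A[t]}M\to M\to0
\]
and Lemma~\ref{lem:Eis} show that $M\in TR_A(C)$.

It remains to compute $o(M)$. Let $p_+$ and $S_+$ be the maps on polynomials obtained by applying $p$ and $S$ and deleting the term in $t^{-1}$. On $C$ we have $(u+v)\pi\equiv u$, so $t\pi_M\equiv tp$ on $M$. Applying the left inverse of $t$ that discards the constant term gives $\pi_M\equiv p_+$. On $E[t]$, the map $p_+$ has image in $E_0[t]$, and $p-p_+$ has image in $t^{-1}E_0$. So $p_+^2\equiv p_+$ on $E[t]$, and $(E[t],p_+)\cong(M,\pi_M)$.

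Let $\mathrm{ev}\colon F[t]\to F\subseteq F[t]$ take the constant term. On $F[t]$ we have
\[
S=S_++t^{-1}\begin{pmatrix}e\\-b\end{pmatrix}\mathrm{ev},\qquad\text{and}\qquad
Tt^{-1}\begin{pmatrix}e\\-b\end{pmatrix}=t^{-1}(e-e^2-ab)+e^2=e^2.
\]
Therefore $TS_+=1-e^2\,\mathrm{ev}\equiv1-e\,\mathrm{ev}$, while $S_+T=1-p_+$. Both are idempotent in $\K$, so $[E[t],1-p_+]=[F[t],1-e\,\mathrm{ev}]$. Taking negatives gives $o(M)=[F[t],e\,\mathrm{ev}]=[F,e]$.
\end{proof}

\begin{thm}\label{thm:sharp}
For every ring $A$, the functor $\HH$ identifies $\uMF(A[u,v],-uv)$ with the idempotent completion of $\uMF(A,0)$, and the cokernel of the induced map on $K_0$ is $K_{-1}(A)$. Conditions \textnormal{(a)}, \textnormal{(b)} and \textnormal{(c)} of Theorem~\ref{thm:B} are equivalent.
\end{thm}

\begin{proof}
Let $\mathcal T\subseteq\uPF(A,0)$ consist of the countably generated factorizations. It has countable coproducts, so it is idempotent complete \cite[Proposition 1.6.8]{Ne}. By Theorems~\ref{thm:KP} and~\ref{thm:obs}(2), $\Res\circ\Cok$ identifies $\uMF(A[u,v],-uv)$ with a triangulated subcategory $\mathcal U\subseteq\mathcal T$ that contains the finite factorizations and consists of summands of them. We must show that every summand $Y\in\mathcal T$ of a finite factorization lies in $\mathcal U$.

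The identity of $Y$ is homotopic to a map that factors through a finite factorization. So there are $k\colon Y_1\to Y_0$ and $l\colon Y_0\to Y_1$ with
\[
k\varphi+\psi l\equiv1,\qquad\varphi k+l\psi\equiv1.
\]
Since $\varphi\psi=0$, we get $\varphi k\varphi\equiv\varphi$. Hence $e_0=k\varphi$ and $e_1=\varphi k$ are idempotent in $\K$, with complements $\psi l$ and $l\psi$. We have $\varphi e_0=e_1\varphi$ and $\psi e_1=0=e_0\psi$, so $(e_0,e_1)$ is a polarization, with the required inverses induced by $k$ and $l$. Let $\xi$ be its class, and use Proposition~\ref{prop:onto} to choose $M$ with $o(M)=-\xi$. By Lemma~\ref{lem:finite}, $Y\oplus\Res M$ is stably finite, so it lies in $\mathcal U$. As $\Res M$ lies in $\mathcal U$, so does the cone $Y$ of its inclusion.

By Lemma~\ref{lem:o} and Proposition~\ref{prop:onto}, $o$ defines a surjection $K_0(\mathcal U)\to K_{-1}(A)$. Every element of $K_0(\mathcal U)$ is the class of an object, so Theorem~\ref{thm:obs}(1) identifies the kernel with the image of $K_0(\uMF(A,0))$.

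Finally, (a) implies (b) by Theorem~\ref{thm:obs}(3), and (b) implies (c). If (c) holds, then $\uMF(A,0)$ is idempotent complete. So $\HH$ is an equivalence for $f=0$, and $K_{-1}(A)=0$.
\end{proof}

\begin{example}\label{ex:node}
Let $D$ be a commutative noetherian ring of finite global dimension, and let $A_0=\{a\in D[s]:a(0)=a(1)\}$. Bass's Mayer-Vietoris sequence \cite[Chapter XII, \S8]{Ba} gives an isomorphism of $K_0(D)$-modules
\[
K_{-1}(A_0)\cong\operatorname{coker}\big(K_0(D[s])\oplus K_0(D)\to K_0(D\times D)\big)\cong K_0(D).
\]
For $D=\mathbb C$, the ring $A_0$ is the nodal cubic and $K_{-1}(A_0)=\Z$. Substituting $u=x+y$ and $v=x-y$, we see that $\uMF(A_0,0)$ and $\uMF(A_0[x,y],y^2-x^2)$ are not equivalent. The hypotheses of \cite[Theorem I]{CW} hold here, so the functor in that theorem is not dense on matrix factorizations.
\end{example}

\begin{example}\label{ex:regular}
The failure does not depend on $f$ being a zero divisor. Let $D$ be the coordinate ring of a complex elliptic curve with one point removed, and let $L\not\cong D$ be an invertible module with $L^{\otimes2}\cong D$. With $A_0$ as above, $A=A_0\otimes_D\operatorname{Sym}_D(L)$ is a commutative affine domain. Let $f$ be a generator of $\operatorname{Sym}^2_D(L)$. Multiplication gives a finite factorization $Y$ of $f$ with components $L\otimes_DA$ and $A$.

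By Proposition~\ref{prop:onto}, choose $X\in MF(A_0[u,v],-uv)$ with $o(X)=1\in K_0(D)$. The tensor product $X'=X\otimes_{A_0}Y$ is a finite factorization of $f-uv$ over $A[u,v]$. Under the map $A\to A_0$ that kills $L$, it becomes $X\oplus(L\otimes_DX)[1]$, up to shift. The obstruction of this object is $\pm(1-[L])$, which is nonzero since its determinant is $L$. As $\HH$ commutes with base change, $X'$ is not in the essential image of $\HH\colon\uMF(A,f)\to\uMF(A[u,v],f-uv)$.
\end{example}

\section{Regular algebras and Kleinian singularities}\label{sec:ex}

We return to Notation~\ref{not:main}, with $\alpha$ arbitrary.

\begin{thm}\label{thm:regular}
Let $A$ be left noetherian of finite left global dimension, let $f$ be regular and normal, and put $B=A/(f)$.
\begin{enumerate}
\item[\textnormal{(1)}] The ring $C$ is left noetherian, and there are triangle equivalences
\[
\Dsg(B)\simeq\uMCM(B)\simeq\uMF(A,f)\simeq\uMCM(C)\simeq\Dsg(C).
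\]
\item[\textnormal{(2)}] Suppose that $A$ is a connected graded $\kk$-algebra, for instance an AS-regular one, with data as in Remark~\ref{rmk:graded}. Then the same equivalences hold for graded modules, and they commute with degree shifts.
\item[\textnormal{(3)}] If moreover $\deg u$ and $\deg v$ are positive, then the isomorphism classes of indecomposable non-free graded MCM modules over $B$ and over $C$ are in bijection. In particular, $B$ has finite Cohen-Macaulay type if and only if $C$ does.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $n$ be the left global dimension of $A$. Since $\pd_AB\le1$, an $n$th syzygy over $B$ has projective dimension at most $1$ over $A$. Every totally reflexive $B$-module is such a syzygy. So Lemma~\ref{lem:Eis} and Proposition~\ref{prop:Buch} give the first two equivalences.

Filter $C$ by degree in $u,v$. In the associated graded ring the ideals $(u)$ and $(v)$ meet in zero, and the quotients $A[v;\beta]$ and $A[u;\alpha]$ are left noetherian. Hence $C$ is left noetherian. Let $N$ be an $n$th syzygy of a finitely generated $C$-module, so that $N$ is projective over $A$. Pull back the sequence of Lemma~\ref{lem:unit}(2) along a free cover $F\to N$. This gives an exact sequence
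\[
0\to\Omega N\to F\oplus(C\otimes_AN)\to\Ind\Res N\to0,
\]
so $\Omega N$ is Gorenstein projective. By Proposition~\ref{prop:Buch}, $MCM(C)=TR_A(C)$ and $\uMCM(C)\simeq\Dsg(C)$. Since $K_{-1}(A)=0$, Theorem~\ref{thm:obs}(3) gives the remaining equivalence.

(2) Only the last step changes. The algebra $A$ is locally finite, so the category of finite graded factorizations has finite-dimensional morphism spaces, and its idempotents split. It is therefore a Krull-Schmidt category. So is its stable category, which is thus idempotent complete, and Theorem~\ref{thm:obs}(3) applies.

(3) Now $B$ and $C$ are connected graded and locally finite. Their categories of graded MCM modules are Krull-Schmidt, so the indecomposable objects of the stable categories are the indecomposable non-free modules.
\end{proof}

Theorem~\ref{thm:CKMW} is the case $\alpha=\beta$, $\alpha(f)=f$, $\deg u=\deg v$ of part (3). The following examples lie outside that case.

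\begin{example}
Theorem~\ref{thm:regular} applies when $\deg f$ is odd and when $\operatorname{char}\kk=2$. Even without these, the square root may not exist. Let $\operatorname{char}\kk\ne2$, let $A$ be generated by three anticommuting variables $x,y,z$, and let $f=xy(x^2+z^2)$. Then $\sigma=\operatorname{diag}(-1,-1,1)$. A graded square root $\tau$ preserves the eigenspaces of $\sigma$, so $\tau(z)=\pm z$. If $\tau(f)=f$, comparing degrees in $z$ gives $\tau(xy)=xy$ and then $\tau(x^2)=x^2$. Hence $\tau(x)=\pm x$, which contradicts $\tau^2(x)=-x$. Nevertheless $\uMCM(A/(f))\simeq\uMCM\big(A[u;\sigma][v]/(f-uv)\big)$.
\end{example}

\begin{example}
The noncommutative Kleinian singularities (\texttt{b}) and (\texttt{g}) of \cite[Table 1]{CKMW} are defined by $a_2^n-ca_1a_3$, with $c\in\kk^\times$, in the skew polynomial ring with relations
\[
a_2a_1=\zeta^na_1a_2,\qquad a_3a_2=\zeta^na_2a_3,\qquad a_3a_1=\zeta^{n^2}a_1a_3.
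\]
This is the ring $R$ for $A=\kk[a_2]$, $f=a_2^n$, $\alpha(a_2)=\zeta^{-n}a_2$ and $q=\zeta^{n^2}$, with $u=ca_1$ and $v=a_3$. Here $\alpha$ need not fix $f$. The stable category of MCM modules is that of $\kk[a_2]/(a_2^n)$. This recovers, without a Zhang twist, the $n-1$ indecomposable non-free graded MCM modules up to shift found in \cite[\S6]{CKMW}.
\end{example}

\begin{example}
Let $A=\kk[h]$ and $f=\prod_i(h-\lambda_i)^{m_i}$ with distinct $\lambda_i\in\kk$. For every automorphism $\alpha$,
\[
\Dsg(C)\simeq\prod_i\Dsg\big(\kk[h]/(h^{m_i})\big).
\]
For $\kk=\mathbb C$ and $\alpha(h)=h-1$, the rings $C$ are Hodges's deformations of the type $A$ Kleinian singularities \cite{Ho93}, and this is the type $A$ case of a theorem of Crawford \cite{Cr}. Theorem~\ref{thm:regular} shows that the answer is the same for all $\alpha$ and all fields.
\end{example}

\end{document}
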